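\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\WFp}{\mathrm{WF}^{\mathrm{par}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ol}{\overline}

\begin{document}

\title{The global wave front set of theta representations over $\mathbb{F}_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global wave front set of the theta representations of Brylinski--Deligne covers, of every degree, of every split reductive group over $\mathbb F_q(t)$, in large characteristic. It is the orbit predicted by Gao--Tsai and found locally by Karasiewicz--Okada--Wang. We deduce this from a local-global principle for all automorphic representations that have depth zero at two rational places and are unramified elsewhere. The proof shows that the parahoric restrictions at the two places are in duality, and that this duality turns generalized Gelfand--Graev models of finite groups of Lie type into global Fourier coefficients.
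\end{abstract}

\maketitle

\section{Introduction}

The local factors of a global theta representation bound its wave front set from above. We prove that over the rational function field this bound is attained, for all split groups and all covering degrees. We first recall the problem, and then describe our results and the method.

The theta functions of Kubota and Kazhdan--Patterson \cite{KP84} are residues of Borel Eisenstein series on an $n$-fold covering group. Their Fourier coefficients are rarely Eulerian and are mostly unknown. The first question about them is which ones are nonzero. Fourier coefficients are indexed by nilpotent orbits, and the largest orbits with a nonzero coefficient form the global wave front set. Friedberg--Ginzburg \cite{FG20} need this invariant to extend the theta correspondence to higher covers.

The local question has been answered. Gao--Tsai \cite{GT22} conjectured a formula for the wave front set of a local theta representation, and Karasiewicz--Okada--Wang \cite{KOW} proved it in large residue characteristic. As they point out, this gives the vanishing half of the global problem. The other half is to show that the coefficient attached to the predicted orbit is nonzero. Local models do not in general produce global coefficients. For example, a holomorphic Siegel cusp form can be generic at every finite place although it has no Whittaker coefficient.

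We need some notation to state the result; see Sections \ref{Prelim} and \ref{Theta} for details. Let $F=\mathbb F_q(t)$ have characteristic $p$, and let $n$ divide $q-1$. Let $\mathbf G$ be a split connected reductive group with Weyl group $W$, and let $\ol G_\A$ be an $n$-fold Brylinski--Deligne cover of $\mathbf G(\A)$ from the family treated in \cite{KOW}. For an exceptional character $\nu$, let $W_\nu\subseteq W$ be its integral Weyl group. We write $j$ for truncated induction, $\mathcal O_{\mathrm{Spr}}$ for the orbit given by the Springer correspondence, and $\WF^s$ for the stable wave front set.

\begin{theorem}[Theorem \ref{ThetaThm}]\label{ThetaIntro}
Suppose that $p$ exceeds a constant depending only on the root datum of $\mathbf G$. Let $\Theta$ be a global theta representation of $\ol G_\A$ with exceptional character $\nu$. Then its global wave front set is
\begin{equation}\label{MainEq}
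\WF^s(\Theta)=\mathcal O_{\mathrm{Spr}}\bigl(j_{W_\nu}^W(\sgn)\bigr).
\end{equation}
In particular, $\Theta$ is globally generic if and only if $W_\nu$ is trivial.
\end{theorem}

For instance, on the basic $n$-fold cover of $E_8$ the orbit is $E_8(a_7)$ for $n=6$, subregular for $24\le n\le 29$, and regular for $n\geq 30$. For all $n\ge 9$ it meets no proper Levi subalgebra, so its coefficient is not a coefficient of a constant term.

Theorem \ref{ThetaIntro} comes from a more general statement, in which $n=1$ is allowed.

\begin{theorem}[Theorem \ref{LGThm}]\label{LGIntro}
Let $p$ be as above. Let $\Pi$ be an irreducible genuine automorphic representation of $\ol G_\A$ that has depth zero at $0$ and $\infty$ and is unramified at all other places. Then
$$\WF^s(\Pi)=\WF^s(\Pi_0)=\WF^s(\Pi_\infty),$$
and this set is given by Okada's formula in terms of the parahoric restrictions of $\Pi_0$.
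\end{theorem}

This covers the whole unramified discrete spectrum. We also prove a version for rational orbits.

Over number fields, \eqref{MainEq} is known in several cases. For $\mathrm{GL}_r$ it is due to Kazhdan--Patterson \cite{KP84} and Cai \cite{Cai19}. Bump--Friedberg--Ginzburg \cite{BFG03} treat type $B$ with $n=2$, Leslie \cite{Les19} treats type $C$ with $n=4$, and Savin \cite{Sav93} treats $G_2$ with $n=3$. See Loke--Savin \cite{LS10} for other double covers. For odd covers of symplectic groups, \eqref{MainEq} was conjectured and partly proved by Friedberg--Ginzburg \cite{FG20}. Over $\mathbb F_q(t)$, theta coefficients in rank one were studied by Hoffstein \cite{Hof92} and Patterson \cite{Pat14}. The resemblance between Weyl group multiple Dirichlet series over $\mathbb F_q(t)$ and their local factors \cite{Chi08,Fri18} can be seen as a precursor of Theorem \ref{LGIntro} for the regular orbit. For linear groups it is known that automorphic forms with tame level at two points of $\mathbb P^1$ are governed by a local Hecke algebra; see \cite[\S2.6]{NY19} and \cite{BK23}. Our contribution is to connect this structure, on covering groups, with the Fourier coefficients attached to all nilpotent orbits.

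There are three steps in the proof.
\begin{enumerate}
\item Evaluation at the identity is a pairing between $\Pi_0$ and $\Pi_\infty$. We prove that it stays nondegenerate on the parahoric restrictions, and that its values on Gelfand--Graev vectors are global Fourier coefficients.
\item We show that every generalized Whittaker model of $\Pi_0$ is dominated by a Gelfand--Graev model of a parahoric restriction.
\item We reduce an arbitrary theta representation to an unramified one and apply \cite{KOW}.
\end{enumerate}

Section \ref{Prelim} fixes notation and defines the wave front sets to be compared. Step (1) is in Section \ref{Pairing}. Its main tool is Lemma \ref{Propagation}, where we apply a theorem of Howlett--Lehrer along a segment in the building, a device borrowed from Moy--Prasad \cite{MP96}. Step (2) is in Section \ref{Comp}. It adapts the approximation argument of Rodier and M\oe glin--Waldspurger \cite{MW87} and the descent of Waldspurger and DeBacker \cite{DeB02a}; see also \cite{BM97,CO23}. We work with vectors instead of characters, so no character expansion is needed in characteristic $p$. Step (3) is in Section \ref{Theta}.

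We close with the limits of the method. One would like \eqref{MainEq} over every global field, and above all over number fields, which are the setting of \cite{FG20}. We do not prove this. Section \ref{Pairing} uses genus zero twice: every affine root group at $\infty$ is realized by global elements, and line bundles of degree $0$ and $-1$ have no first cohomology.

\section{Preliminaries}\label{Prelim}

Let $k=\mathbb F_q$ and $F=k(t)$, with adele ring $\A$. For a place $v$ we have $F_v\supset\mathfrak o_v\supset\mathfrak p_v$. Thus $F_0=k((t))$ and $F_\infty=k((t^{-1}))$. Fix a nontrivial character $\psi_k$ of $k$, and define a character $\psi=\prod_v\psi_v$ of $F\backslash\A$ by
$$\psi_v(z)=\psi_k\bigl(\mathrm{tr}\,\mathrm{Res}_v(z\,dt/t)\bigr).$$
Then $\psi_v$ is trivial on $\mathfrak o_v$ for $v\ne0,\infty$, and
\begin{equation}\label{psi}
\psi_0\Bigl(\sum c_jt^j\Bigr)=\psi_k(c_0),\qquad \psi_\infty\Bigl(\sum c_jt^j\Bigr)=\psi_k(c_0)^{-1}.
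\end{equation}

Let $\mathbf G$ be a split connected reductive group over $k$ with Lie algebra $\g$. Fix a split maximal torus and a Borel subgroup $\mathbf T\subseteq\mathbf B$, with root datum $(X^*,\Phi,Y,\Phi^\vee)$, simple roots $\Delta$, and pinning $e_\alpha:\mathbf G_a\to\mathbf G$. Let $h$ be the largest Coxeter number of a simple factor.

\begin{hypothesis}\label{hyp:p}
We have $p>4h$, and the hypotheses of \cite[\S4.2]{DeB02b} hold for $\mathbf G$ over $F_0$.
\end{hypothesis}

This holds once $p$ exceeds a constant depending on the root datum, and we assume it throughout. It implies that $\g$ has a nondegenerate invariant symmetric form $\kappa$ over $k$.

Put $G_v=\mathbf G(F_v)$, $K^S=\prod_{v\neq0,\infty}\mathbf G(\mathfrak o_v)$ and $\Gamma=\mathbf G(k[t,t^{-1}])$. Since $k[t,t^{-1}]$ is a principal ideal domain, the Iwasawa decomposition and strong approximation for $\mathbf G_a$ give
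\begin{equation}\label{ClassOne}
\mathbf G(\A)=\mathbf G(F)\,G_0\,G_\infty\,K^S.
\end{equation}

\subsection{Covering groups}
As in \cite{KOW}, we take the $\mathbf K_2$-extension of $\mathbf G$ given by a bilinear form $D$ on $Y$, such that $Q(y)=D(y,y)$ is $W$-invariant, and by the trivial homomorphism $\eta$; see \cite{BD01,GG18}. Let $n$ divide $q-1$. The $n$-th Hilbert symbols give central extensions $\ol G_v$ of $G_v$ and $\ol G_\A$ of $\mathbf G(\A)$ by $\mu_n$. They come with splittings over $\mathbf G(F)$ and over each $\mathbf G(\mathfrak o_v)$. A bar denotes the preimage of a subgroup. All representations are smooth, and are genuine for a fixed embedding $\mu_n\subset\C^\times$.

Since $p\nmid n$, the cover splits uniquely over any pro-$p$ subgroup, and hence over the local or adelic points of a connected unipotent subgroup. By uniqueness these splittings agree with each other and with those above, and are compatible with conjugation. We use them without further mention.

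An \emph{automorphic representation} is a nonzero space of smooth genuine functions on $\mathbf G(F)\backslash\ol G_\A$ that is stable under right translation.

\subsection{Parahoric subgroups at $0$ and $\infty$}
Let $\mathscr A=Y\otimes\Q$. For an affine root $a=\alpha+j$, with $\alpha\in\Phi$ and $j\in\Z$, put
$$R_a=\{e_\alpha(ct^j):c\in k\}\subset\Gamma .$$
For $x\in\mathscr A$ we define three groups.
\begin{itemize}
\item $P_{0,x}\subset G_0$ is topologically generated by $\mathbf T(\mathfrak o_0)$ and the $R_a$ with $a(x)\geq0$.
\item $P_{\infty,x}\subset G_\infty$ is topologically generated by $\mathbf T(\mathfrak o_\infty)$ and the $R_a$ with $a(x)\leq0$.
\item $L_x\subset\Gamma$ is generated by $\mathbf T(k)$ and the $R_a$ with $a(x)=0$.
\end{itemize}
For $v=0,\infty$, the $P_{v,x}$ are the parahoric subgroups belonging to the apartment of $\mathbf T$ in the building of $G_v$. The pro-$p$ radical $P^+_{v,x}$ is obtained by using $\mathbf T(1+\mathfrak p_v)$ and strict inequalities. We have $P_{v,x}=L_x\ltimes P_{v,x}^+$, so the same finite reductive group $L_x$ appears at both places.

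An irreducible representation of $\ol G_v$ has \emph{depth zero} if it has a nonzero vector fixed by some $P^+_{v,x}$. It is then spanned by the vectors fixed by pro-$p$ radicals of parahoric subgroups. For a finite $p$-group $U$, let $\Av_U$ be the averaging operator.

\begin{lemma}\label{HL}
Let $U^+$ and $U^-$ be the unipotent radicals of opposite parabolic subgroups of $L_x$, and let $V$ be a representation of $\ol P_{v,x}/P^+_{v,x}$. Then $\Av_{U^+}(V^{U^-})=V^{U^+}$.
\end{lemma}

\begin{proof}
For a finite reductive group this is the theorem of Howlett--Lehrer \cite[Theorem 2.4]{HL94}. By \cite[Construction 12.11]{BD01}, the group $\ol P_{v,x}/P^+_{v,x}$ is a central quotient of the $k$-points of a connected reductive group, so the theorem applies after inflation.
\end{proof}

Let $\g_\alpha$ be the weight space over $k$ of $\alpha\in\Phi\cup\{0\}$. For $x\in\mathscr A$ and $r\in\Q$ put
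$$\g_x[r]=\bigoplus_{\alpha(x)+j=r}\g_\alpha t^j\subset\g(k[t,t^{-1}]),\qquad \mathfrak l_x=\g_x[0].$$
This is a grading, $\mathfrak l_x$ is the Lie algebra of $L_x$, and $\kappa$ is a perfect $k$-valued pairing between $\g_x[r]$ and $\g_x[-r]$.

\subsection{Nilpotent orbits}
Let $E$ be a field containing $k$. A \emph{neutral pair} $(\lambda,f)$ over $E$ consists of a nilpotent $f\in\g(E)$ and a cocharacter $\lambda$ over $E$ whose inverse is associated to $f$ in the sense of \cite[\S5.3]{Jan04}. Every nilpotent $f$ belongs to a neutral pair, unique up to conjugation by the centralizer of $f$ in $\mathbf G(E)$ \cite{McN04,McN05}. Write $\g(i)$ for the weight spaces of $\lambda$. Then $f\in\g(-2)$, and there is a unique $e\in\g(2)$ with $[e,f]=d\lambda(1)$. As $p>4h$, the usual $\mathfrak{sl}_2$-theory applies \cite[Chapter 5]{Car85}, and
\begin{equation}\label{sl2}
\g(i)=[f,\g(i+2)]\oplus\g^e(i),\qquad \g^e(i)=0\ \text{ for } i<0.
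\end{equation}

Let $\mathcal O_f$ be the geometric orbit of $f$. Weighted Dynkin diagrams identify the geometric orbits, and their closure order, over all the fields that we consider. For nilpotent $f,f'\in\g(F_0)$ we write $f\preceq f'$ if $f$ lies in the $t$-adic closure of $\Ad(G_0)f'$. This implies $\mathcal O_f\leq\mathcal O_{f'}$.

\begin{definition}
A neutral pair $(\lambda,f)$ over $F$ is \emph{based at} $x\in\mathscr A$ if $\lambda\in Y$ and $f\in\mathfrak l_x$.
\end{definition}

For a pair based at $x$, the uniqueness of $e$ shows that $e\in\mathfrak l_x$. The following facts are standard.

\begin{lemma}\label{Nilp}\
\begin{enumerate}
\item If $X\in\g_y[-s]$ is nilpotent, then some $L_y$-conjugate $f$ of $X$ belongs to a neutral pair $(\lambda,f)$ with $\lambda\in Y$. This pair is based at $y-\frac s2\lambda$.
\item Every neutral pair over $F_0$ is $G_0$-conjugate to a based pair.
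\item Let $(\lambda,f)$ be a neutral pair over $F_0$. If $Z\in\g^e(F_0)$ is nonzero and $f+Z$ is nilpotent, then $f\preceq f+Z$ and $\dim\mathcal O_f<\dim\mathcal O_{f+Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $N\geq1$ with $Ny\in Y$, and let $\mathbf D\subset\mathbf T$ be the image of the group scheme $\mu_N$ under $Ny$. Setting $t=1$ identifies $L_y$ with $Z_{\mathbf G}(\mathbf D)^\circ(k)$ and sends $X$ to a nilpotent eigenvector $X_1$ of $\mathbf D$. The cocharacters associated to $X_1$ form a torsor under the unipotent radical of its centralizer. That radical is filtered by vector groups with linear $\mathbf D$-action, and $\mathbf D$ is linearly reductive. So the torsor has a $\mathbf D$-fixed $k$-point. This cocharacter lies in $Z_{\mathbf G}(\mathbf D)^\circ$, and after conjugation by $L_y$ it lies in $Y$. It is then also associated to $X=t^{-s}\Ad(t^{-y})X_1$. The last assertion holds because $f$ has $\lambda$-weight $-2$.

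(2) By \cite[Theorem 5.6.1]{DeB02b}, every nilpotent $G_0$-orbit is obtained by lifting an $\mathfrak{sl}_2$-triple from some $\mathfrak l_x$. Here $\mathfrak l_x$ is a subalgebra of $\g(F_0)$, so the triple is its own lift. Now use (1) with $s=0$ and the uniqueness of neutral pairs.

(3) The action $X\mapsto c^2\Ad(\lambda(c))X$ of $\mathbf G_m$ preserves nilpotent orbits, both rational and geometric, and contracts $f+\g^e$ to $f$ as $c\to0$. Thus $f\preceq f+Z$. By \eqref{sl2}, $f$ is an isolated point of $\mathcal O_f\cap(f+\g^e)$, and by the contraction it is the only point. So $\mathcal O_{f+Z}\neq\mathcal O_f$.
\end{proof}

\subsection{Three wave front sets}\label{ThreeWF}
For a neutral pair $(\lambda,f)$, let $\mathbf U=\mathbf U_\lambda$ be the unipotent subgroup with Lie algebra $\bigoplus_{i\geq2}\g(i)$. It has $\g(2)$ as a quotient, and pairing with $f$ under $\kappa$ gives a homomorphism $f^*:\mathbf U\to\mathbf G_a$.

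\begin{definition}\label{DefWF}
Let $\Pi$ be an automorphic representation, and let $\pi$ be a representation of $\ol G_v$.
\begin{enumerate}
\item For a neutral pair over $F$ and $\phi\in\Pi$, put
$$\mathcal F_{\lambda,f}(\phi)=\int_{\mathbf U(F)\backslash\mathbf U(\A)}\phi(u)\,\psi(f^*(u))^{-1}\,du,$$
where the measure has mass one. Then $\WF^s(\Pi)$ is the set of maximal orbits among the $\mathcal O_f$ such that $\mathcal F_{\lambda,f}$ is nonzero on $\Pi$.
\item For a neutral pair over $F_v$, a $(\lambda,f)$-\emph{functional} on $\pi$ is an element of $\mathrm{Hom}_{\mathbf U(F_v)}(\pi,\psi_v\circ f^*)$. Then $\WF^s(\pi)$ is the set of maximal orbits among the $\mathcal O_f$ such that $\pi$ has a nonzero $(\lambda,f)$-functional.
\item Let $v=0$. For a pair based at $x$, put $U_x=\mathbf U(F)\cap L_x$, and note that $f^*(U_x)\subseteq k$. A \emph{Gelfand--Graev vector} of type $(x,\lambda,f)$ is a nonzero vector of $\pi^{P^+_{0,x}}$ on which $U_x$ acts by $\psi_k\circ f^*$. Then $\WFp(\pi)$ is the set of maximal orbits among the $\mathcal O_f$ such that $\pi$ has a Gelfand--Graev vector of some type $(x,\lambda,f)$.
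\end{enumerate}
\end{definition}

The first two definitions are the usual ones \cite{GGS17}. Over a $p$-adic field, (2) agrees with the definition by the local character expansion \cite{MW87,Pat15}.

In (3), the representation induced from $(U_x,\psi_k\circ f^*)$ is a multiple of Kawanaka's generalized Gelfand--Graev representation attached to $f\in\mathfrak l_x$. All nilpotent orbits of $\mathfrak l_x$ arise, by Lemma \ref{Nilp}(1). Hence $\WFp(\pi)$ consists of the largest saturations of the Kawanaka wave front sets of the constituents of the $\pi^{P^+_{0,x}}$. This is the expression in Okada's formula \cite{Oka21}, \cite[Theorem 2.22]{KOW}.

\section{The pairing between the two places}\label{Pairing}

In this section we construct global Fourier coefficients from Gelfand--Graev vectors.

\begin{definition}
An automorphic representation $\Pi$ is \emph{tame at two points} if it is generated by a space of $K^S$-fixed functions isomorphic to $\Pi_0\otimes\Pi_\infty$, where $\Pi_0$ and $\Pi_\infty$ are irreducible depth zero representations of $\ol G_0$ and $\ol G_\infty$.
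\end{definition}

The representations in Theorem \ref{LGIntro} are of this kind. Fix such a $\Pi$. Let $\phi_{\xi,\eta}\in\Pi$ be the function corresponding to $\xi\otimes\eta\in\Pi_0\otimes\Pi_\infty$, and put
$$b(\xi,\eta)=\phi_{\xi,\eta}(1).$$
By \eqref{ClassOne}, $b\neq0$. The functions $\phi_{\xi,\eta}$ are invariant under $\mathbf G(F)$ on the left and under $K^S$ on the right. So every $\gamma\in\Gamma$ has lifts $\gamma_0\in\ol G_0$ and $\gamma_\infty\in\ol G_\infty$ with $b(\gamma_0\xi,\gamma_\infty\eta)=b(\xi,\eta)$. If $u\in\Gamma$ has $p$-power order, uniqueness of splittings gives
\begin{equation}\label{Invariance}
b(u\xi,u\eta)=b(\xi,\eta).
\end{equation}

\subsection{Nondegeneracy}

\begin{lemma}\label{Nondeg}
The pairing $b$ is nondegenerate on $\Pi_0\times\Pi_\infty$.
\end{lemma}

\begin{proof}
The left kernel is stable under the preimage of $\Gamma$ in $\ol G_0$, and by smoothness under its closure. The closure of $\Gamma$ in $G_0$ contains $\mathbf T(k[t,t^{-1}])$ and all root subgroups. Let $\mathbf Z$ be the connected center of $\mathbf G$, with cocharacter lattice $Y_Z$. The index of $\Z\Phi^\vee+Y_Z$ in $Y$ is prime to $p$. Hence the closure of $\Gamma$, together with $\mathbf Z(1+\mathfrak p_0)$, generates $G_0$. The pro-$p$ group $\mathbf Z(1+\mathfrak p_0)$ lies in the pro-$p$ radical of every parahoric subgroup, so it acts trivially on $\Pi_0$. Thus the left kernel is a proper subrepresentation of $\Pi_0$, and it is zero. The right kernel is treated in the same way.
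\end{proof}

The next lemma will let us test the pairing on a single parahoric restriction.

\begin{lemma}\label{Propagation}
Let $V$ be an irreducible depth zero representation of $\ol G_\infty$, and let $x\in\mathscr A$. Suppose that a subspace $V'\subseteq V$ has the following properties.
\begin{enumerate}
\item It contains $V^{P^+_{\infty,x}}$.
\item It is stable under $R_a$ whenever $a(x)\geq0$.
\item The group $R_a$ acts trivially on $V/V'$ whenever $a(x)>0$.
\end{enumerate}
Then $V'=V$.
\end{lemma}

\begin{proof}
For a point $y$ of the building of $G_\infty$, let $V_y$ be the space of vectors fixed by the pro-$p$ radical of its parahoric subgroup. These spaces span $V$, so we must show that $V_y\subseteq V'$ for all $y$.

First let $y\in\mathscr A$. Subdivide the segment from $x$ to $y$ by points $x=z_0,z_1,\dots,z_m=y$, so that each open subsegment lies in one facet. We prove $V_{z_i}\subseteq V'$ by induction, starting from (1). Suppose it holds for $i$. Put $z=z_{i+1}$, and choose $w\in\mathscr A$ strictly between $z_i$ and $z$. Since $P^+_{\infty,w}\supseteq P^+_{\infty,z_i}$, we have $V_w\subseteq V'$.

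Let $U^\pm$ be generated by the $R_a$ with $a(z)=0$ and $\pm a(x)>0$. These are the unipotent radicals of opposite parabolic subgroups of $L_z$. If $a(z)=0$, then $a(w)$ and $a(x)$ have the same sign. Hence $P^+_{\infty,w}=U^-P^+_{\infty,z}$ and $V_w=V_z^{U^-}$. Given $\eta\in V_z$, Lemma \ref{HL} provides $\eta'\in V_w$ with $\Av_{U^+}\eta'=\Av_{U^+}\eta$. By (3), $U^+$ acts trivially on $V/V'$. Therefore
$$\eta\equiv\Av_{U^+}\eta=\Av_{U^+}\eta'\equiv\eta'\equiv0\pmod{V'},$$
which completes the induction.

Let $\Gamma_x$ be generated by the $R_a$ with $a(x)\geq0$. By (2), it remains to see that every alcove of the building is a $\Gamma_x$-translate of an alcove of $\mathscr A$. Consider a panel of $\mathscr A$. It lies on a wall $a=0$, and we may choose the sign of $a$ so that $a(x)\geq0$. The group $R_a$ has two orbits on the $q+1$ alcoves containing this panel, and each orbit contains an alcove of $\mathscr A$. So the set of $\Gamma_x$-translates of alcoves of $\mathscr A$ is closed under adjacency. It therefore contains every alcove.
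\end{proof}

\begin{proposition}\label{Perfect}
For every $x\in\mathscr A$, the restriction of $b$ to $\Pi_0^{P^+_{0,x}}\times\Pi_\infty^{P^+_{\infty,x}}$ is nondegenerate.
\end{proposition}

\begin{proof}
Let $\Xi$ be the left kernel of the restriction, and let $V'=\{\eta\in\Pi_\infty:b(\Xi,\eta)=0\}$. By definition $V'$ contains $\Pi_\infty^{P^+_{\infty,x}}$. If $a(x)=0$, then $R_a$ normalizes $P^+_{0,x}$ and $P^+_{\infty,x}$, so by \eqref{Invariance} it preserves $\Xi$ and $V'$. If $a(x)>0$, then $R_a\subset P^+_{0,x}$ fixes $\Xi$ pointwise. In that case, for $u\in R_a$, $\xi\in\Xi$ and $\eta\in\Pi_\infty$,
$$b(\xi,u\eta-\eta)=b(u^{-1}\xi-\xi,\eta)=0.$$
Lemma \ref{Propagation} now gives $V'=\Pi_\infty$, and Lemma \ref{Nondeg} gives $\Xi=0$. Exchanging the two places treats the right kernel.
\end{proof}

\subsection{Fourier coefficients of Gelfand--Graev vectors}

\begin{proposition}\label{Coefficient}
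Let $\xi\in\Pi_0$ be a Gelfand--Graev vector of type $(x,\lambda,f)$. Then
$$\mathcal F_{\lambda,f}(\phi_{\xi,\eta})=b(\xi,\eta)\qquad\text{for all }\eta\in\Pi_\infty^{P^+_{\infty,x}}.$$
In particular, $\mathcal F_{\lambda,f}$ is nonzero on $\Pi$.
\end{proposition}

\begin{proof}
Let $C=\mathbf U(\A)\cap P_{0,x}P_{\infty,x}K^S$. We claim that $\mathbf U(\A)=\mathbf U(F)C$. Filtering $\mathbf U$ by $\lambda$-weight reduces this to the statement that, for each root $\alpha$,
$$\A=F+\Bigl(t^{\lceil-\alpha(x)\rceil}\mathfrak o_0\times t^{\lfloor-\alpha(x)\rfloor}\mathfrak o_\infty\times\prod_{v\neq0,\infty}\mathfrak o_v\Bigr).$$
Given an adele, first subtract an element of $F$ to make it integral away from $0$ and $\infty$. The monomials $t^j$ with $j<-\alpha(x)$ lie in the lattice at $\infty$ and span a complement to the lattice at $0$. Those with $j>-\alpha(x)$ lie in the lattice at $0$ and span a complement to the lattice at $\infty$. Subtracting a Laurent polynomial proves the claim.

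So $\mathcal F_{\lambda,f}$ is an average over the compact group $C$. By \eqref{psi}, the character $\psi\circ f^*$ is trivial on $C\cap P^+_{0,x}P^+_{\infty,x}K^S$. This subgroup also fixes $\phi_{\xi,\eta}$. The quotient of $C$ by it is $U_x\times U_x$, where the character becomes $(u,u')\mapsto\chi(u)\chi(u')^{-1}$ with $\chi=\psi_k\circ f^*$. Using \eqref{Invariance},
$$\mathcal F_{\lambda,f}(\phi_{\xi,\eta})=\frac1{|U_x|^2}\sum_{u,u'\in U_x}\chi(u)^{-1}\chi(u')\,b(u'^{-1}u\xi,\eta)=b(\xi,\eta).$$
By Proposition \ref{Perfect}, this is nonzero for some $\eta$.
\end{proof}

\section{Computation of the wave front set}\label{Comp}

Here we prove the following local statement.

\begin{proposition}\label{Descent}
Let $\pi$ be an irreducible depth zero representation of $\ol G_0$ with a nonzero $(\lambda,f)$-functional. Then $\pi$ has a Gelfand--Graev vector of some type $(x',\lambda',f')$ with $f\preceq f'$.
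\end{proposition}

The local-global principle follows from Propositions \ref{Coefficient} and \ref{Descent}.

\begin{theorem}\label{LGThm}
Assume Hypothesis \ref{hyp:p}, and let $\Pi$ be tame at two points. If $\Pi_0$ has a nonzero $(\lambda,f)$-functional, then there is a neutral pair $(\lambda',f')$ over $F$ such that $f\preceq f'$ and $\mathcal F_{\lambda',f'}$ is nonzero on $\Pi$. Moreover,
$$\WF^s(\Pi)=\WF^s(\Pi_0)=\WF^s(\Pi_\infty)=\WFp(\Pi_0).$$
\end{theorem}

\begin{proof}
A nonzero $(\lambda,f)$-functional on $\Pi_0$ gives a Gelfand--Graev vector with $f\preceq f'$, by Proposition \ref{Descent}. A Gelfand--Graev vector gives a nonzero Fourier coefficient for the same pair, by Proposition \ref{Coefficient}. A nonzero Fourier coefficient gives a nonzero functional on $\Pi_0$ for the same pair, because $\Pi$ is a sum of copies of $\Pi_0$ as a $\ol G_0$-module. This proves the first assertion, and shows that the three sets of orbits in Definition \ref{DefWF} have the same maximal elements. The substitution $t\mapsto t^{-1}$ gives the statement for $\Pi_\infty$. It replaces $\psi$ by $\psi^{-1}$, which has no effect on geometric orbits.
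\end{proof}

We turn to Proposition \ref{Descent}. For $y\in\mathscr A$ and rational $s>0$, let $G_{y,s}\supseteq G_{y,s+}$ be the Moy--Prasad subgroups of $G_0$. Their quotient is $L_y$-equivariantly isomorphic to $\g_y[s]$. Its characters are therefore the $\chi_X=\psi_k(\kappa(X,\cdot))$ with $X\in\g_y[-s]$. We say that $(y,s,X)$ \emph{occurs} if $\chi_X$ appears in the restriction of $\pi$ to $G_{y,s}$. This depends only on the $L_y$-orbit of $X$.

\begin{lemma}\label{Degenerate}
If $(y,s,X)$ occurs, then $X$ is nilpotent.
\end{lemma}

\begin{proof}
This is the argument of Moy--Prasad. As $\pi$ has depth zero, there is a point $z$ of the building and a $P^+_{0,z}$-fixed vector with nonzero $\chi_X$-component. So $\chi_X$ is trivial on $G_{y,s}\cap P^+_{0,z}$. After conjugating by $P_{0,y}$ we may assume $z\in\mathscr A$. Then $X$ is a sum of components in spaces $\g_\alpha t^j$ with $\alpha(y)+j=-s$ and $\alpha(z)+j\geq0$. All of these have $\alpha(z-y)>0$, so $X$ is nilpotent.
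\end{proof}

For a pair $(\lambda,f)$ based at $x$ and rational $r>0$, put
$$y_r=x+\tfrac r2\lambda,\qquad J_r=G_{y_r,r},\qquad J_r^+=G_{y_r,r+}.$$
Then $f\in\g_{y_r}[-r]$, so $\chi_f$ is a character of every $J_r$. For $a=\alpha+j$, with $\alpha\in\Phi\cup\{0\}$, let
$$\delta_a(r)=a(y_r)-r=a(x)+r\bigl(\tfrac12\alpha(\lambda)-1\bigr).$$
The group $J_r$ is topologically generated by the $R_a$ with $\delta_a(r)\geq0$, where $R_a$ means $\mathbf T(1+\mathfrak p_0^j)$ if $\alpha=0$. Strict inequalities give $J_r^+$. On these generators, $\chi_f$ equals $\psi_0\circ f^*$ if $\alpha(\lambda)\geq2$ and is trivial otherwise. This description does not depend on $r$.

\begin{lemma}\label{Large}
Let $(\lambda,f)$ be based at $x$. If $\pi$ has a nonzero $(\lambda,f)$-functional $\ell$, then $(y_r,r,f)$ occurs for all large $r$.
\end{lemma}

\begin{proof}
Choose $\xi$ with $\ell(\xi)\neq0$. By the Iwahori factorization, each $g\in J_r$ can be written $g=ug'$, where $u\in J_r\cap\mathbf U(F_0)$, and $g'$ is a product of elements of $J_r$ that lie in the torus or in root subgroups with $\alpha(\lambda)\leq1$. For such $\alpha$, the condition $\delta_a(r)\geq0$ forces $j\geq r/2-\alpha(x)$. So $g'$ fixes $\xi$ when $r$ is large. Also $\chi_f(g')=1$. Hence $\ell(g\xi)=\chi_f(g)\ell(\xi)$ for all $g\in J_r$, and the $\chi_f$-component of $\xi$ is nonzero.
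\end{proof}

\begin{lemma}\label{Small}
Let $(\lambda,f)$ be based at $x$, and suppose that $(y_s,s,f)$ occurs. Suppose also that no occurring triple $(y,r,X)$ satisfies $f\preceq X$ and $\dim\mathcal O_f<\dim\mathcal O_X$. Then $\pi$ has a Gelfand--Graev vector of type $(x,\lambda,f)$.
\end{lemma}

\begin{proof}
Choose rational numbers $0=r_0<r_1<\dots<r_m=s$ that include all zeros in $[0,s]$ of the nonconstant $\delta_a$. Call $r$ \emph{good} if $(y_r,r,f)$ occurs. If $i>0$ and $r$ lies in one of the open intervals adjacent to $r_i$, then
$$J^+_{r_i}\subseteq J_r^+\subseteq J_r\subseteq J_{r_i}.$$
So if $r_i$ is good, restriction shows that every $r\in(r_{i-1},r_i)$ is good.

Now let $i>0$, and suppose that some $r\in(r_i,r_{i+1})$ is good. We claim that $r_i$ is good. Put $y=y_{r_i}$. The abelian group $J_{r_i}/J^+_{r_i}$ acts on the nonzero $(J_r,\chi_f)$-eigenspace of $\pi$. Hence some $(y,r_i,X)$ occurs with $\chi_X=\chi_f$ on $J_r$. The image of $J_r$ in $\g_y[r_i]$ is the part of $\lambda$-weight at least $2$. Therefore
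$$X=f+X_{-1}+X_0+X_1+\cdots,\qquad X_l\in\g_y[-r_i]\cap\g(l).$$

We move $X$ into $f+\g^e$ one weight at a time, starting with $l=-1$. Both $e$ and $f$ are homogeneous for the grading defined by $y$. So \eqref{sl2} gives $X_l=[f,A]+Z_l$, with $A\in\mathfrak l_y\cap\g(l+2)$ and $Z_l\in\g^e$. Let $g\in L_y$ be the product of the root elements corresponding to the components of $A$. Since $l+2\geq1$, we have $\Ad(g)X=X+[A,f]$ up to terms of weight greater than $l$. This conjugation replaces $X_l$ by $Z_l$ and leaves the lower weights unchanged.

After finitely many steps we find that $(y,r_i,f+Z)$ occurs for some $Z\in\g^e$. By Lemma \ref{Degenerate}, $f+Z$ is nilpotent. Lemma \ref{Nilp}(3) and our assumption force $Z=0$. This proves the claim.

By descending induction, every $r\in(0,r_1)$ is good. For such $r$ we have $J_r=U_xP^+_{0,x}$, and $\chi_f$ is the inflation of $\psi_k\circ f^*$ from $U_x$. An eigenvector is the required Gelfand--Graev vector.
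\end{proof}

\begin{proof}[Proof of Proposition \ref{Descent}]
By Lemma \ref{Nilp}(2), we may assume that $(\lambda,f)$ is based. By Lemma \ref{Large}, there are occurring triples $(y,s,X)$ with $f\preceq X$. Choose one with $\dim\mathcal O_X$ maximal. By Lemmas \ref{Degenerate} and \ref{Nilp}(1), we may assume that $X=f'$ belongs to a pair $(\lambda',f')$ based at $x'=y-\frac s2\lambda'$. Lemma \ref{Small} applies to this pair.
\end{proof}

\section{Theta representations}\label{Theta}

Let $F'$ be the unramified extension of $\Q_p$ with residue field $k$. Let $\ol G{}'$ be the $n$-fold cover over $F'$ with the same root datum and the same form $D$. In this section we also assume the following.

\begin{hypothesis}\label{hyp:KOW}
The hypotheses of \cite[Theorem 1.1]{KOW} hold over $F'$.
\end{hypothesis}

Since $F'$ is unramified, this too holds once $p$ exceeds a constant depending on the root datum.

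For $\alpha\in\Phi$ put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. An element $\nu\in X^*\otimes\mathbb R$ is \emph{exceptional} if $\nu(n_\alpha\alpha^\vee)=1$ for all $\alpha\in\Delta$. The group $W_\nu$ is generated by the reflections in the roots with $\nu(\alpha^\vee)\in\Z$. We abbreviate $\mathcal O_\nu=\mathcal O_{\mathrm{Spr}}(j_{W_\nu}^W(\sgn))$.

Using the lifts of the root subgroups, put $\ol w_\alpha(c)=e_\alpha(c)e_{-\alpha}(-c^{-1})e_\alpha(c)$ and $\ol h_\alpha(c)=\ol w_\alpha(c)\ol w_\alpha(-1)$. We consider irreducible unitary representations $\tau$ of the covering torus, local or adelic, such that
\begin{equation}\label{Dist}
\ol h_\alpha(c^{n_\alpha})\ \text{acts trivially for all $\alpha\in\Delta$ and all $c$.}
\end{equation}
The representations attached to the distinguished characters of \cite[\S6]{GG18} satisfy \eqref{Dist}. When $\mathbf G$ is simply connected, \eqref{Dist} characterizes them, because then $nY$ lies in the span of the $n_\alpha\alpha^\vee$.

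\subsection{Local theta representations}
Over a local field, $\Theta(\tau,\nu)$ is the Langlands quotient of the principal series induced from the twist of $\tau$ by $\nu$. We use the following results of Karasiewicz--Okada--Wang. In the first, $\WFp$ is defined through Kawanaka wave front sets, as at the end of Subsection \ref{ThreeWF}.

\begin{theorem}[{\cite[Theorems 1.1 and 2.22, Lemma 2.23]{KOW}}]\label{KOWThm}\
\begin{enumerate}
\item If $\pi'$ is an irreducible depth zero representation of $\ol G{}'$, then $\WF^s(\pi')=\WFp(\pi')$.
\item If $\Theta'$ is the theta representation of $\ol G{}'$ attached to a distinguished character and to $\nu$, then $\WF^s(\Theta')=\mathcal O_\nu$.
\end{enumerate}
\end{theorem}

To apply this in characteristic $p$ we compare Hecke algebras. Let $I\subset G_0$ be the standard Iwahori subgroup, and let $\mathcal H$ be the genuine Hecke algebra of $\ol G_0$ with respect to $I^+$. It is spanned by elements indexed by the normalizer of the covering torus modulo $\mathbf T(1+\mathfrak p_0)$, subject to braid and quadratic relations \cite[\S4]{GGK}. This presentation comes from the Bruhat decomposition and from the relations among the root elements and the covering torus, which hold in any characteristic. The local field enters only through $k$, the group $F_0^\times/(1+\mathfrak p_0)\simeq\Z\times k^\times$, and the tame symbol.

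Matching the uniformizers $t$ and $p$ therefore identifies $\mathcal H$ with the corresponding algebra for $\ol G{}'$. The identification respects the standard bases, and hence the parahoric and Bernstein subalgebras. We obtain a bijection $\pi\mapsto\pi'$ between irreducible representations with $I^+$-fixed vectors, and it is compatible with principal series. In particular, it takes theta representations to theta representations.

\begin{lemma}\label{Transfer}
If $\pi$ is irreducible and $\pi^{I^+}\neq0$, then $\WFp(\pi)=\WF^s(\pi')$.
\end{lemma}

\begin{proof}
It is enough to consider parahoric subgroups $P\supseteq I$. The finite groups $\ol P/P^+$ for the two fields have the same root datum description \cite{Wei11}. Matching their tori and root subgroups identifies them, compatibly with the Hecke algebras. Since $\pi$ embeds in a principal series, every constituent of $\pi^{P^+}$ lies in a principal series of $\ol P/P^+$. So $\pi^{P^+}$ is determined by the action of the parahoric subalgebra on $\pi^{I^+}$, and the same holds for $\pi'$. Thus $\pi$ and $\pi'$ have the same parahoric restrictions. Now apply Theorem \ref{KOWThm}(1).
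\end{proof}

Together with Theorem \ref{LGThm}, this gives the following.

\begin{corollary}\label{Unram}
If $\Pi$ is an irreducible automorphic representation that is unramified at every place, then $\WF^s(\Pi)=\WF^s(\Pi_0')$.
\end{corollary}

So the $p$-adic computations of \cite{CMO21} for linear groups, and of \cite{GW26} for covers, yield global wave front sets. For example, let $n=1$, let $\mathbf G$ be adjoint, and let $p$ be large enough for \cite{CMO21}. If $\Pi_0$ has Satake parameter $q^{H/2}$, where $H$ is the neutral element of a nilpotent orbit of the dual group, then $\WF^s(\Pi)$ is the Barbasch--Vogan dual of that orbit.

\subsection{Global theta representations}
Let $\tau$ be an irreducible unitary automorphic representation of $\ol T_\A$ satisfying \eqref{Dist}. It may be ramified at any finite set of places. Let $\mathrm{Eis}(\varphi,s)$, for $s\in X^*\otimes\C$, be the Borel Eisenstein series attached to sections $\varphi$ induced from $\tau$ \cite{MW95}. The \emph{global theta representation} $\Theta(\tau,\nu)$ is the space of residues
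$$\lim_{s\to\nu}\ \prod_{\alpha\in\Delta}\bigl(s(n_\alpha\alpha^\vee)-1\bigr)\,\mathrm{Eis}(\varphi,s).$$
The next lemma goes back to \cite{KP84}.

\begin{lemma}\label{Residue}
These limits exist, and $\Theta(\tau,\nu)\simeq\bigotimes'_v\Theta(\tau_v,\nu)$. If $\tau$ is everywhere unramified, then so is $\Theta(\tau,\nu)$.
\end{lemma}

\begin{proof}
The constant term along $\mathbf B$ is $\sum_{w\in W}M(w,s)\varphi$. It controls the singularities of the Eisenstein series and determines its residues. By \eqref{Dist} and the Gindikin--Karpelevich formula \cite{McNa12,Gao18}, $M(w,s)\varphi$ is a product of finitely many local intertwining integrals, which converge near $\nu$, and of the quotient of partial zeta functions
$$\prod_{\alpha>0,\ w\alpha<0}\frac{\zeta(s(n_\alpha\alpha^\vee))}{\zeta(1+s(n_\alpha\alpha^\vee))}.$$
The $n_\alpha\alpha^\vee$ form a root system on which $\nu$ is the height. So the factor for $\alpha$ has a simple pole at $\nu$ if $\alpha\in\Delta$, and is finite and nonzero otherwise. Only the longest element of $W$ contributes to the limit, and its local intertwining operators have the Langlands quotients as images. The local Gindikin--Karpelevich factors are nonzero at $\nu$, which gives the last statement.
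\end{proof}

\begin{theorem}\label{ThetaThm}
Assume Hypotheses \ref{hyp:p} and \ref{hyp:KOW}. For every $\tau$ as above and every exceptional $\nu$,
$$\WF^s(\Theta(\tau,\nu))=\mathcal O_{\mathrm{Spr}}\bigl(j_{W_\nu}^W(\sgn)\bigr).$$
\end{theorem}

\begin{proof}
Suppose first that $\mathbf G$ is simply connected. We show that $\WF^s(\Pi)=\mathcal O_\nu$ for every automorphic representation $\Pi$ isomorphic to $\Theta(\tau,\nu)$. If $\tau$ is everywhere unramified, this follows from Lemma \ref{Residue}, Corollary \ref{Unram} and Theorem \ref{KOWThm}(2).

In general we remove the ramification by a conjugation. Put $\widehat{\mathfrak o}=\prod_v\mathfrak o_v$. Choose a function $\varphi\in\tau$ with $\varphi(1)\neq0$ that is an eigenvector of $\mathbf T(\widehat{\mathfrak o})$. For $\alpha\in\Delta$ and $c\in\widehat{\mathfrak o}^\times$, let $\omega_\alpha(c)$ be the eigenvalue of $\ol h_\alpha(c)$. The character $\omega_\alpha$ is trivial on $k^\times$ by automorphy, and its order divides $n_\alpha$ by \eqref{Dist}. Since $F^\times\backslash\A^\times\simeq(k^\times\backslash\widehat{\mathfrak o}^\times)\times\Z$, it extends to a Hecke character of order dividing $n_\alpha$. By class field theory and Kummer theory, there is $d_\alpha\in F^\times$ with
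$$\omega_\alpha(c)=(d_\alpha,c)_n^{-Q(\alpha^\vee)}.$$

Let $d$ be the $F$-point of the adjoint torus with $\alpha(d)=d_\alpha$ for $\alpha\in\Delta$. As $\mathbf G$ is simply connected, conjugation by $d$ lifts to the $\mathbf K_2$-extension \cite[\S4]{BD01}. So it gives an automorphism of $\ol G_\A$ that preserves $\mathbf G(F)$ and $\ol B_\A$. It sends $\ol h_\alpha(c)$ to
$$\ol h_\alpha(d_\alpha c)\,\ol h_\alpha(d_\alpha)^{-1}=(d_\alpha,c)_n^{Q(\alpha^\vee)}\,\ol h_\alpha(c).$$
Let $\tau^d$ and $\Pi^d$ be the spaces obtained by composing functions with this automorphism. Then $\tau^d$ satisfies \eqref{Dist} and has a $\mathbf T(\widehat{\mathfrak o})$-fixed vector, and $\Pi^d\simeq\Theta(\tau^d,\nu)$. Conjugation by $d$ permutes the neutral pairs over $F$ and preserves each geometric orbit. Hence $\WF^s(\Pi)=\WF^s(\Pi^d)=\mathcal O_\nu$.

Now let $\mathbf G$ be arbitrary, and pull the cover back to the simply connected cover $\mathbf G^{sc}$ of the derived group. The two groups have the same neutral pairs, the same groups $\mathbf U_\lambda$, and the same orbit $\mathcal O_\nu$. A Fourier coefficient of a function depends only on its pullback to $\ol G{}^{sc}_\A$.

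Let $\mathcal T$ be the space of smooth genuine functions on $\mathbf T^{sc}(F)\backslash\ol T{}^{sc}_\A$ that satisfy \eqref{Dist}. Since each $F^\times\backslash\A^\times/\A^{\times n_\alpha}$ is compact, $\mathcal T$ is a direct sum of irreducible unitary representations $\tau_i$. The two groups have the same flag variety, so the Eisenstein series induced from $\tau$ pull back to Eisenstein series induced from $\mathcal T$. The pullback of $\Theta(\tau,\nu)$ is therefore a nonzero subrepresentation of $\sum_i\Theta(\tau_i,\nu)$. It is thus a sum of automorphic representations, each isomorphic to some $\Theta(\tau_i,\nu)$. By the first part of the proof each has wave front set $\mathcal O_\nu$, and hence so does $\Theta(\tau,\nu)$.
\end{proof}

Finally, $\mathcal O_\nu$ is regular exactly when $j_{W_\nu}^W(\sgn)$ is the trivial representation, that is, when $W_\nu$ is trivial. This gives the last sentence of Theorem \ref{ThetaIntro}.

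\end{document}
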